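\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\title[Blowup profiles by the maximum principle]{The blowup profile and its gradient for the semilinear heat equation, by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semilinear heat equation, blowup profile, gradient profile, maximum principle}

\begin{document}

\begin{abstract}
We study the equation
\[
\partial_t u=\Delta u+|u|^{p-1}u,\qquad x\in\R^N,\quad p>1 .
\]
Duong, Ghoul and Zaag constructed a solution which blows up at one point, and found the intermediate and final profiles of both the solution and its gradient. We give a short and elementary proof of their theorem, for all $N\ge1$ and $p>1$. Starting from an explicit radial initial datum, we trap the quotient $|x|u^p/|\nabla u|$ between two explicit barriers. All four profiles follow by integration. No spectral analysis, topological argument or energy estimate is needed, and the error in the intermediate profile of the gradient is improved by a factor $|\ln(T-t)|^{-1/2}$.
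\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$ and $p>1$. This paper is about the Cauchy problem
\begin{equation}\label{eq-u}
\left\{\begin{array}{rcl}
\partial_t u&=&\Delta u+|u|^{p-1}u,\\[1mm]
u(0)&=&u_0\in L^\infty(\R^N).
\end{array}\right.
\end{equation}
It has a unique maximal solution, defined on an interval $[0,T)$; see Quittner and Souplet \cite{QS}. If $T<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$, and one says that $u$ blows up. A point $x_0$ is a blowup point if $u$ is unbounded in every neighborhood of $(x_0,T)$.

The best known blowup behavior is described by the two functions
\begin{equation}\label{profiles}
\varphi_0(z)=\left(p-1+b|z|^2\right)^{-\frac1{p-1}},\qquad
u^*(x)=\left[\frac{b|x|^2}{2|\ln|x||}\right]^{-\frac1{p-1}},\qquad
\text{where } b=\frac{(p-1)^2}{4p}.
\end{equation}
The first is the \emph{intermediate} profile, seen at the scale $\sqrt{(T-t)|\ln(T-t)|}$. The second is the \emph{final} profile, seen at $t=T$. This behavior was established rigorously by Herrero and Vel\'azquez \cite{HV92,HV93}. Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ} constructed such solutions by linearizing around the profile in similarity variables. They split the error along Hermite polynomials, confine its components to a shrinking set, and remove the unstable modes by a degree argument. The final profile then requires a separate localization argument, due to Zaag \cite{Z}.

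The profiles of the gradient were obtained by Duong, Ghoul and Zaag \cite[Theorem 1.1]{DGZ}, who carried out this scheme with a finer shrinking set. Their proof relies on the estimates of \cite{BK} for the linearized flow. We know of no other proof of their theorem.

For the profile of $u$ itself, there are two simpler approaches. For $p=2$, Hou, Nguyen and Wang \cite{HNW} obtain the intermediate profile without spectral or topological arguments, using dynamic rescaling and weighted $H^{2N+10}$ estimates. The work closest to ours is that of Souplet \cite{S19} on radially decreasing solutions. Refining the auxiliary functions of Friedman and McLeod \cite{FM} and of Galaktionov and Posashkov \cite{GP}, he shows by the maximum principle that
\begin{equation}\label{souplet}
-\partial_r u\ \ge\ \frac{r\,u^p}{2p\,(\mathrm{const}+\ln u)},\qquad r=|x|,
\end{equation}
near the singularity. Integration then gives the sharp upper bound on $u$. The matching lower bound on $u$, in \cite{S19} and in its extensions \cite{CS,Ch}, comes from a center manifold type analysis in similarity variables, followed by a comparison argument. This route does not provide the reverse of \eqref{souplet}.

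We show that, for suitable initial data, the maximum principle gives the reverse inequality too, with the same leading term. The gradient is then known first, and the solution is recovered by integration. This proves the following statement.

\begin{theorem}[Profiles of a blowup solution and of its gradient]\label{main}
Let $N\ge1$ and $p>1$. There are constants $A_0$ and $C$, depending only on $N$ and $p$, such that for every $A\ge A_0$ the solution of \eqref{eq-u} with initial datum
\begin{equation}\label{data}
u_0(x)=\left((p-1)e^{-A}+\frac{b|x|^2}{A}\right)^{-\frac1{p-1}}\in W^{1,\infty}(\R^N)
\end{equation}
blows up at a time $T\le 2e^{-A}<e^{-7}$, and only at the origin. Moreover:
\begin{itemize}
\item[$(i)$] (Intermediate profile) For all $t\in[0,T)$, with $s=|\ln(T-t)|$ and $z=x/\sqrt{(T-t)s}$,
\begin{align}
\left\|(T-t)^{\frac1{p-1}}u(\cdot,t)-\varphi_0(z)\right\|_{L^\infty}&\le\frac{C\ln s}{s},\label{int-u}\\
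\left\|(T-t)^{\frac1{p-1}+\frac12}\nabla u(\cdot,t)-\frac{\nabla\varphi_0(z)}{\sqrt s}\right\|_{L^\infty}&\le\frac{C\ln s}{s^{3/2}}.\label{int-grad}
\end{align}
\item[$(ii)$] (Final profile) As $t\to T$, $u(\cdot,t)$ converges in $C^2_{\rm loc}(\R^N\setminus\{0\})$ to a function $u(\cdot,T)\in C^2(\R^N\setminus\{0\})$. As $x\to0$,
\begin{align}
u(x,T)&\sim u^*(x),\label{fin-u}\\
\nabla u(x,T)&\sim\nabla u^*(x)\sim-\frac{\sqrt{2b}}{p-1}\,\frac{x}{|x|\sqrt{|\ln|x||}}\left[\frac{b|x|^2}{2|\ln|x||}\right]^{-\frac{p+1}{2(p-1)}}.\label{fin-grad}
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
Since $s>7$, Theorem \ref{main} contains all of \cite[Theorem 1.1]{DGZ}, where the right-hand sides of \eqref{int-u} and \eqref{int-grad} are both $C\ln s/(1+s)$. Here the datum is explicit: it is the profile itself, $u_0(x)=a^{-1/(p-1)}\varphi_0\big(x/\sqrt{a|\ln a|}\big)$ with $a=e^{-A}$.
\end{remark}

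\begin{remark}[Unstable modes]
The degree argument of \cite{BK,MZ,DGZ} controls $N+1$ modes, which come from moving the blowup point and the blowup time. Here symmetry fixes the point, and the barriers do not involve $T$, so no parameter has to be tuned. On the other hand, our method is radial. It does not address stability under nonradial perturbations, which is the subject of a remark in \cite{DGZ}.
\end{remark}

Except in the appendix, the constants denoted by $C$ or implied by $O(\cdot)$ depend only on $N$ and $p$. The subscripts $t$, $r$, $\rho$ denote partial derivatives.

\section{Mathematical setting}\label{setting}

Besides the blowup alternative recalled above, we use three textbook facts (see \cite{QS,LSU}).
\begin{itemize}
\item[(F1)] If $u_0\in W^{1,\infty}(\R^N)$ is smooth, positive and radial, then $u$ is smooth, positive and radial on $\R^N\times[0,T)$. Both $u$ and $\nabla u$ are bounded on $\R^N\times[0,T']$ for each $T'<T$.
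\item[(F2)] The comparison principle holds for bounded classical sub- and supersolutions of $f_t=\Delta f+cf+h$ on $\R^N\times[0,T']$, when $c$ is bounded.
\item[(F3)] If $T<\infty$ and $u$ is bounded on $\Omega\times[0,T)$ with $\Omega$ open, then $u$, $\nabla u$ and $D^2u$ are uniformly continuous on $K\times[T/2,T)$ for each compact $K\subset\Omega$. This follows from the interior $L^q$ and Schauder estimates.
\end{itemize}

From now on $u$ is the solution with datum \eqref{data}, and $T\in(0,\infty]$ is its maximal time. We put
\[
\beta=\frac1{p-1},\qquad m=\frac p{p-1}=\beta+1,\qquad a=e^{-A},
\]
and define $v(\rho,t)>0$ by the classical substitution
\begin{equation}\label{def-v}
u=\big((p-1)v\big)^{-\beta},\qquad \rho=\frac{|x|^2}{4m}=\frac{b|x|^2}{p-1}.
\end{equation}
The function $v$ is smooth up to $\rho=0$. Indeed, $\partial_\rho=2m\,r^{-1}\partial_r$ maps smooth even functions of $r$ to smooth even functions, since for such functions $r^{-1}f_r(r)=\int_0^1f_{rr}(\xi r)\,d\xi$. We also set
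\[
g=v_\rho,\qquad \theta=\frac{\rho g}{v},\qquad\text{and}\qquad \eta=\frac1g\ \text{ where } g>0 .
\]
With this notation,
\begin{equation}\label{grad}
\nabla u=-\frac{x}{2m}\,u^p g,\qquad v(\rho,0)=a+\frac\rho A,\qquad \eta(\rho,0)=A .
\end{equation}

Equation \eqref{eq-u} becomes $v_t=\Delta v-m|\nabla v|^2/v-1$. Since $|\nabla\rho|^2=\rho/m$ and $\Delta\rho=N/(2m)$, this reads
\begin{equation}\label{eq-v}
v_t=-1+\frac{\rho g_\rho}{m}+\Big(\frac N{2m}-\theta\Big)g .
\end{equation}
We differentiate in $\rho$ and use $(\theta g)_\rho=2\theta g_\rho+(1-\theta)g^2/v$ to get
\[
g_t=\frac\rho m g_{\rho\rho}+\Big(\frac{N+2}{2m}-2\theta\Big)g_\rho-(1-\theta)\frac{g^2}v .
\]
Where $g>0$, we divide by $-g^2$ and use $-g_{\rho\rho}/g^2=\eta_{\rho\rho}-2\eta_\rho^2/\eta$. The result is
\begin{equation}\label{eq-eta}
v\,\cP\eta=1-\theta,\qquad\text{where}\quad
\cP=\partial_t-\frac\rho m\partial_\rho^2-d\,\partial_\rho,\qquad
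d=\frac{N+2}{2m}-2\theta-\frac{2\rho\eta_\rho}{m\eta}.
\end{equation}
We will compare $\eta$ with barriers built from
\begin{equation}\label{def-L}
L=A+\ln\Big(1+\frac tv\Big)\ge A,\qquad W=vL,\qquad \zeta=\frac\rho W .
\end{equation}
Note that
\begin{equation}\label{first-der}
L_\rho=g\Big(\frac1{v+t}-\frac1v\Big),\qquad
W_\rho=g\Big(L-\frac t{v+t}\Big),\qquad
\zeta_\rho=\frac{1-\zeta W_\rho}{W}.
\end{equation}

To motivate these choices, suppose for a moment that $v_t=-1$, as for the ODE $u'=u^p$.

- \emph{The main term $L$.} It equals $\eta$ at $t=0$, and $vL_t=1$. This matches the term $1$ in \eqref{eq-eta}.

- \emph{The correction $\zeta$.} It satisfies $v\zeta_t\approx\zeta$, and $\zeta\approx\theta$ when $\eta\approx L$. A multiple of $\zeta$ can therefore absorb the term $-\theta$, which has the wrong sign for a lower bound on $\eta$.

- \emph{The margin $\ln L$.} It satisfies $v(\ln L)_t=1/L$, which will be the size of all the remaining terms.

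\section{The main steps of the proof, assuming two technical results}\label{steps}

We call a pair $(M,A)$ \emph{admissible} if
\begin{equation}\label{adm}
M\ge1,\qquad A\ge\max(8,2N),\qquad M\ln\ell+4\le\frac\ell2\quad\text{for all }\ell\ge A .
\end{equation}
For each $M\ge1$, this holds for all large $A$. It implies $M\le L/2$.

\begin{definition}[Trapped solution]\label{trap}
Let $(M,A)$ be admissible, and set
\[
B^+=L+M\ln L,\qquad B^-=L-M\ln L-2\zeta .
\]
We say that the solution is \emph{trapped} at time $t$ if, for all $\rho\ge0$,
\begin{equation}\label{trapped}
g>0\qquad\text{and}\qquad B^-\le\eta\le B^+ .
\end{equation}
\end{definition}

\begin{remark}
The bound $\eta\le B^+$ is a variant of Souplet's inequality \eqref{souplet}. A second logarithm also appears in his auxiliary function for the exponential nonlinearity \cite{S22}. The new ingredient is the lower barrier $B^-$, with its term $-2\zeta$.
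\end{remark}

A trapped solution obeys bounds in which $M$ does not appear.

\begin{lemma}[Rough bounds]\label{rough}
If the solution is trapped at time $t$, then at that time, for all $\rho\ge0$,
\[
\frac L2\le\eta\le\frac{3L}2,\qquad \frac12\le W_\rho\le2,\qquad 0\le\theta\le2\zeta\le4 .
\]
\end{lemma}

\begin{proof}
By \eqref{adm}, $\eta\le B^+\le3L/2$. Then \eqref{first-der} gives $W_\rho\ge(L-1)/\eta\ge1/2$. Hence $W\ge\rho/2$, that is, $\zeta\le2$. Using \eqref{adm} again, we get $\eta\ge B^-\ge L/2$. Finally, $W_\rho\le L/\eta\le2$ and $\theta=\zeta L/\eta\le2\zeta$.
\end{proof}

We need two more results. The first says that nothing happens at spatial infinity, and is proved in Appendix \ref{app}. The second is the maximum principle computation, and is proved in Section \ref{contact}.

\begin{lemma}[Behavior at infinity]\label{infinity}
For each $T'<T$, we have $v\to\infty$ and $g\to1/A$ as $\rho\to\infty$, uniformly for $t\in[0,T']$.
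\end{lemma}

\begin{proposition}[No contact with the barriers]\label{nocontact}
There is $M=M(N,p)\ge1$ with the following property. Let $(M,A)$ be admissible, and let the solution be trapped for all $t\in[0,t_*]$, where $0<t_*<T$. Then $B^-<\eta<B^+$ at time $t_*$, for all $\rho\ge0$.
\end{proposition}

\begin{proposition}[The solution remains trapped]\label{forever}
Let $M$ be as in Proposition \ref{nocontact} and let $(M,A)$ be admissible. Then the solution is trapped for all $t\in[0,T)$.
\end{proposition}

\begin{proof}
Fix $T'<T$. Let $E$ be the set of points of $[0,\infty)\times[0,T']$ at which the open condition
\[
g>0\quad\text{and}\quad B^-<\eta<B^+
\]
fails. This condition holds wherever $g>0$ and $|\eta-L|<1$. At $t=0$ we have $\eta=L=A$. By Lemma \ref{infinity}, both $\eta$ and $L$ tend to $A$ as $\rho\to\infty$, uniformly on $[0,T']$. So $E$ is compact and does not meet $\{t=0\}$.

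Suppose that $E$ is not empty, and let $t_*>0$ be the smallest time of a point of $E$. For $t<t_*$ we have $g>1/B^+$. By continuity, $g\ge1/B^+>0$ at time $t_*$, and \eqref{trapped} holds for all $t\in[0,t_*]$. Proposition \ref{nocontact} then shows that $E$ has no point at time $t_*$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}

Fix $M=M(N,p)$ as in Proposition \ref{nocontact}. Choose $A_0$ so that $(M,A_0)$ is admissible, and let $A\ge A_0$. By Proposition \ref{forever}, both \eqref{trapped} and Lemma \ref{rough} hold for all $t\in[0,T)$. In particular, $v$ is increasing in $\rho$ and $L$ is nonincreasing in $\rho$. We first integrate these bounds.

\begin{lemma}\label{integrate}
The solution blows up at the origin at time $T\le2a$. Put
\[
\tau=T-t,\qquad s=-\ln\tau>7,\qquad \lambda=\frac{\tau s+\rho}{v}.
\]
Then, for all $\rho\ge0$ and $t\in[0,T)$,
\begin{gather}
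v\le\tau+\rho,\qquad -\ln(\tau+\rho)\le L\le s+2,\label{L-bounds}\\
|\eta-L|+|\lambda-L|\le C\ln L .\label{key}
\end{gather}
\end{lemma}

\begin{proof}
At $\rho=0$, equation \eqref{eq-v} and the bound $g\le2/L$ give
\begin{equation}\label{origin}
0<v_t(0,t)+1=\frac N{2m}\,g(0,t)\le\frac N{L(0,t)}\le\frac12 .
\end{equation}
Since $v(0,0)=a$ and $v>0$, we get $T\le2a<e^{-7}$. Therefore $u(0,t)=\|u(t)\|_{L^\infty}\to\infty$, that is, $v(0,t)\to0$ as $t\to T$. Now \eqref{origin} yields
\[
\frac\tau2\le v(0,t)\le\tau,\qquad a\le v(0,t)+t\le T\le2a .
\]
Since $0<g\le1$, it follows that $v\le\tau+\rho$. Next, write \eqref{def-L} as
\begin{equation}\label{L-log}
L=-\ln v+\ln\frac{v+t}a .
\end{equation}
This shows that $L\ge-\ln v$ everywhere, and that $s\le L(0,t)\le s+\ln4$. As $L\le L(0,t)$, we obtain \eqref{L-bounds}.

The bound on $\eta-L$ in \eqref{key} follows from \eqref{trapped} and $\zeta\le2$. To estimate $\lambda$, we first integrate \eqref{origin} over $(t,T)$, where $L(0,\cdot)\ge s$. This gives $|v(0,t)-\tau|\le N\tau/s$, and so
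\[
|W(0,t)-\tau s|\le s\,|v(0,t)-\tau|+v(0,t)\,|L(0,t)-s|\le(N+2)\tau .
\]
By \eqref{first-der},
\[
|W_\rho-1|=g\,\Big|L-\eta-\frac t{v+t}\Big|\le C\,\frac{\ln L}L .
\]
The right-hand side is nondecreasing in $\rho$, because $L\ge e$ is nonincreasing. Integrating from $0$ to $\rho$, we get
\[
|W-\tau s-\rho|\le C\tau+C\rho\,\frac{\ln L}L\le Cv\ln L,
\]
where we used $\tau\le2v$ and $\rho\le2vL$. Dividing by $v$ completes the proof of \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Set
\[
Y=1+\frac\rho{\tau s}=1+\frac{|z|^2}{4m},\qquad Q=\frac\lambda s .
\]
Then $v=\tau Y/Q$, $\varphi_0(z)=((p-1)Y)^{-\beta}$ and $\nabla\varphi_0(z)=-\frac z{2m}\varphi_0(z)^p$. From \eqref{def-v} and \eqref{grad} we obtain the identities
\begin{equation}\label{exact}
\tau^\beta u=\varphi_0(z)\,Q^\beta,\qquad
\tau^{\beta+\frac12}\nabla u=\frac{\nabla\varphi_0(z)}{\sqrt s}\;Q^m\,\frac s\eta .
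\end{equation}
Since $\tau+\rho\le\tau sY$, \eqref{L-bounds} gives $s-\ln(sY)\le L\le s+2$. With \eqref{key}, this yields
\[
|Q-1|+\Big|\frac\eta s-1\Big|\le C\,\frac{\ln(sY)}s .
\]
Moreover $0<\lambda\le CL$ by \eqref{key}, so that $0<Q\le C$ and $0<\lambda/\eta\le C$. For $Q$ in this range, $|Q^\beta-1|+|Q^m-1|\le C|Q-1|$. Writing
\[
Q^m\frac s\eta-1=(Q^m-1)+Q^\beta\,\frac\lambda\eta\Big(1-\frac\eta s\Big),
\]
we deduce from \eqref{exact} that, for all $x\in\R^N$ and $t\in[0,T)$,
\[
\big|\tau^\beta u-\varphi_0(z)\big|\le\frac{C\ln(sY)}{s\,Y^{\beta}},\qquad
\Big|\tau^{\beta+\frac12}\nabla u-\frac{\nabla\varphi_0(z)}{\sqrt s}\Big|\le\frac{C\ln(sY)}{s^{3/2}\,Y^{\beta+1/2}} .
\]
As $Y^{-\beta}\ln Y$ is bounded for $Y\ge1$, this proves \eqref{int-u} and \eqref{int-grad}.

\medskip
$(ii)$ From $\zeta\le2$ and the inequality $\ln(1+y)\le\sqrt y$, we have
\[
\frac\rho2\le vL\le Av+\sqrt{Tv}.
\]
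Hence, for each $\delta>0$, $v$ is bounded away from zero on $\{|x|>\delta\}\times[0,T)$, and $u$ is bounded there. Thus the origin is the only blowup point. By (F3), $u(\cdot,t)$ converges in $C^2_{\rm loc}(\R^N\setminus\{0\})$ as $t\to T$. The limit is positive, because $v\le\tau+\rho$.

For $\rho>0$, the functions $v$, $g$ and $L$ therefore have limits as $t\to T$. So does $\eta$, by Lemma \ref{rough}, and $\lambda\to\rho/v$. The bounds $v\le\rho$ and \eqref{key} hold for these limits. At $t=T$, formulas \eqref{def-v} and \eqref{grad} become
\begin{equation}\label{exact-T}
u(x,T)=\Big(\frac{b|x|^2}\lambda\Big)^{-\beta},\qquad
\nabla u(x,T)=-\frac2{p-1}\,\frac\lambda\eta\,\frac x{|x|^2}\,u(x,T).
\end{equation}
Now let $x\to0$. Then $v\to0$, and \eqref{L-log} gives $L=-\ln v+O(1)\to\infty$. By \eqref{key}, $\lambda\sim\eta\sim L$. Since $-\ln v=-\ln\rho+\ln\lambda$ and $\ln\lambda=o(L)$, we conclude that
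\[
\lambda\sim\eta\sim L\sim|\ln\rho|\sim2|\ln|x|| .
\]
Inserting this in \eqref{exact-T} gives \eqref{fin-u}, together with
\[
\nabla u(x,T)\sim-\frac2{p-1}\,\frac x{|x|^2}\,u^*(x).
\]
The right-hand side equals the last expression in \eqref{fin-grad}. For $0<|x|<1$, $\nabla u^*(x)$ is this same vector multiplied by $1+1/(2|\ln|x||)$. This proves \eqref{fin-grad}.
\end{proof}

\section{No contact with the barriers}\label{contact}

This section contains the proof of Proposition \ref{nocontact}. Part 1 evaluates $\cP B^\pm$ at a contact point, and Part 2 compares the result with \eqref{eq-eta}.

Let $(M,A)$ be any admissible pair, and let the solution be trapped on $[0,t_*]$. Suppose that $\eta=B$ at a point $(\rho_*,t_*)$, where $B$ is $B^+$ or $B^-$. Set $D=\eta-B^+$ in the first case and $D=B^--\eta$ in the second. All the quantities below are evaluated at $(\rho_*,t_*)$. \emph{The constants in $O(\cdot)$ do not depend on $M$ or $A$.}

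Since $D\le0$ for $t\le t_*$ and $D(\rho_*,t_*)=0$, we have $D_t\ge0$. If $\rho_*>0$, then $D_\rho=0$ and $D_{\rho\rho}\le0$. If $\rho_*=0$, then $D_\rho\le0$ and $d=\frac{N+2}{2m}>0$. In both cases,
\begin{equation}\label{touch}
\cP D\ge0\qquad\text{and}\qquad\rho\eta_\rho=\rho B_\rho .
\end{equation}

\medskip
\textbf{Part 1: The barriers at the contact point}

By \eqref{adm} and Lemma \ref{rough}, we have
\[
M\le L,\qquad 0<g\le\frac2L,\qquad \zeta=\frac\rho W\le2,\qquad 0\le\theta\le4,\qquad |W_\rho|\le2 .
\]

\textbf{Step 1: First derivatives in $\rho$.} By \eqref{first-der}, $|L_\rho|\le g/v\le2/W$ and $\zeta_\rho=O(1/W)$. Since $M/L\le1$, it follows that $B_\rho=O(1/W)$. Hence $\rho\eta_\rho=O(\zeta)=O(1)$ by \eqref{touch}. Using \eqref{eq-eta} and \eqref{eq-v}, we get
\begin{equation}\label{ode}
d=O(1),\qquad \rho g_\rho=-g^2\rho\eta_\rho=O(1/L^2),\qquad v_t=-1+O(1/L).
\end{equation}

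\textbf{Step 2: Second derivatives in $\rho$.} We differentiate the formula for $L_\rho$ once, and the identities $W=vL$ and $\zeta W=\rho$ twice. This gives, in turn,
\begin{align*}
\rho L_{\rho\rho}&=\rho g_\rho\Big(\frac1{v+t}-\frac1v\Big)+\rho g^2\Big(\frac1{v^2}-\frac1{(v+t)^2}\Big)
=O\Big(\frac{|\rho g_\rho|+\theta g}v\Big)=O(1/W),\\
\rho W_{\rho\rho}&=\rho g_\rho L+2g\,\rho L_\rho+v\,\rho L_{\rho\rho}=O(1/L),\\
\rho\zeta_{\rho\rho}&=-\frac{2\rho\zeta_\rho W_\rho+\zeta\,\rho W_{\rho\rho}}W=O(1/W).
\end{align*}
In addition,
\[
\rho\,(M\ln L)_{\rho\rho}=\frac ML\,\rho L_{\rho\rho}-\frac M{L^2}\,\rho L_\rho^2=O(1/W).
\]
Thus $\rho B_{\rho\rho}=O(1/W)$. Since $dB_\rho=O(1/W)$ and $v/W=1/L$, we obtain
\begin{equation}\label{only-time}
v\,\cP B=vB_t+O(1/L).
\end{equation}

\textbf{Step 3: Derivatives in time.} By \eqref{def-L} and \eqref{ode},
\begin{align*}
vL_t&=\frac v{v+t}(v_t+1)-v_t=1+O(1/L),\\
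v\,(M\ln L)_t&=\frac ML\,vL_t=\frac ML+O(1/L),\\
v\zeta_t&=-\zeta\Big(v_t+\frac{vL_t}L\Big)=\zeta+O(1/L).
\end{align*}

\medskip
\textbf{Part 2: Proof of Proposition \ref{nocontact}}

We combine \eqref{only-time} and Step 3 with the equation $v\,\cP\eta=1-\theta$.

- If $B=B^+$, then
\[
v\,\cP D=(1-\theta)-\Big(1+\frac ML\Big)+O(1/L)=-\theta-\frac ML+O(1/L).
\]

- If $B=B^-$, then
\[
v\,\cP D=\Big(1-\frac ML-2\zeta\Big)-(1-\theta)+O(1/L)=(\theta-2\zeta)-\frac ML+O(1/L).
\]
By Lemma \ref{rough}, $0\le\theta\le2\zeta$. In both cases, \eqref{touch} therefore gives
\[
0\le v\,\cP D\le\frac{C_0-M}L,
\]
where $C_0\ge0$ depends only on $N$ and $p$. For $M=C_0+1$ this is impossible, so there is no contact point. \qed

\appendix
\section{An estimate at spatial infinity}\label{app}

\begin{proof}[Proof of Lemma \ref{infinity}]
We work on $\R^N\times[0,T']$, and here the constants may depend on $A$ and $T'$. For $k>0$, the weight $\omega_k=(1+|x|^2)^{-k/2}$ satisfies $|\Delta\omega_k|\le C_k\omega_k$. Let $f$ be a bounded classical solution of $f_t=\Delta f+cf+h$, with $c$ bounded. Comparing $\pm f$ with $Ke^{\Lambda t}\omega_k$ for large $K$ and $\Lambda$, we see from (F2) that
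\begin{equation}\label{decay}
f(\cdot,0)=O(\omega_k)\ \text{ and }\ h=O(\omega_k)\quad\Longrightarrow\quad f=O(\omega_k).
\end{equation}

By \eqref{data}, $D^ju_0=O(\omega_{2\beta+j})$ for $0\le j\le3$. We apply \eqref{decay} with $h=0$, first to $f=u$ with $c=u^{p-1}$, and then to $f=\partial_{x_i}u$ with $c=pu^{p-1}$. This gives
\[
u=O(\omega_{2\beta}),\qquad u^{p-1}=O(\omega_2),\qquad\nabla u=O(\omega_{2\beta+1}).
\]
Next, $f=u-u_0$ vanishes at $t=0$ and solves $f_t=\Delta f+h$ with $h=\Delta u_0+u^p$. By the above, $h=O(\omega_{2\beta+2})$ and $\nabla h=O(\omega_{2\beta+3})$. Applying \eqref{decay} to $f$ and to $\partial_{x_i}f$, we get
\[
u-u_0=O(\omega_{2\beta+2}),\qquad\nabla u-\nabla u_0=O(\omega_{2\beta+3}).
\]
As $r\to\infty$, $u_0$ and $\partial_ru_0$ are equivalent to nonzero multiples of $r^{-2\beta}$ and $r^{-2\beta-1}$. Hence $u/u_0\to1$ and $\partial_ru/\partial_ru_0\to1$, uniformly on $[0,T']$. By \eqref{def-v} and \eqref{grad}, $v/v(\cdot,0)\to1$ and $g/g(\cdot,0)\to1$. Since $v(\rho,0)=a+\rho/A$ and $g(\rho,0)=1/A$, the lemma follows.
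\end{proof}

\begin{thebibliography}{HNW24}

\bibitem[BK94]{BK} J. Bricmont and A. Kupiainen, Universality in blow-up for nonlinear heat equations, \emph{Nonlinearity} 7 (1994), 539--575.

\bibitem[Cha26]{Ch} L. D. Chabi, Refined blow-up behavior for semilinear heat equations with arbitrarily fast growing nonlinearities, arXiv:2610.20013.

\bibitem[CS24]{CS} L. D. Chabi and Ph. Souplet, Refined behavior and structural universality of the blow-up profile for the semilinear heat equation with non scale invariant nonlinearity, arXiv:2404.11863.

\bibitem[DGZ21]{DGZ} G. K. Duong, T. E. Ghoul and H. Zaag, Sharp equivalent for the blowup profile to the gradient of a solution to the semilinear heat equation, arXiv:2109.03497.

\bibitem[FM85]{FM} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem[GP86]{GP} V. A. Galaktionov and S. A. Posashkov, Application of new comparison theorems to the investigation of unbounded solutions of nonlinear parabolic equations, \emph{Differential Equations} 22 (1986), 809--815.

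\bibitem[HNW24]{HNW} T. Y. Hou, V. T. Nguyen and Y. Wang, $L^2$-based stability of blowup with log correction for semilinear heat equation, arXiv:2404.09410.

\bibitem[HV92]{HV92} M. A. Herrero and J. J. L. Vel\'azquez, Blow-up profiles in one-dimensional, semilinear parabolic problems, \emph{Comm. Partial Differential Equations} 17 (1992), 205--219.

\bibitem[HV93]{HV93} M. A. Herrero and J. J. L. Vel\'azquez, Blow-up behaviour of one-dimensional semilinear parabolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 131--189.

\bibitem[LSU68]{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem[MZ97]{MZ} F. Merle and H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, \emph{Duke Math. J.} 86 (1997), 143--195.

\bibitem[QS19]{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems: Blow-up, Global Existence and Steady States}, 2nd ed., Birkh\"auser, 2019.

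\bibitem[Sou19]{S19} Ph. Souplet, A simplified approach to the refined blowup behavior for the nonlinear heat equation, \emph{SIAM J. Math. Anal.} 51 (2019), 991--1013.

\bibitem[Sou21]{S22} Ph. Souplet, On refined blowup estimates for the exponential reaction-diffusion equation, arXiv:2110.08026.

\bibitem[Zaa98]{Z} H. Zaag, Blow-up results for vector-valued nonlinear heat equations with no gradient structure, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 15 (1998), 581--622.

\end{thebibliography}

\end{document}
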